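# Current Superalgebra $osp(1|2n)[z]$ and the Strong Macdonald Theorem for its Truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology of the truncated current superalgebra $osp(1|2n)[z]/z^N$ for all $n$ and $N$. It is a free exterior algebra on $Nn$ generators, isomorphic by restriction to the cohomology of $sp(2n)[z]/z^N$. The proof compares the Peter–Weyl filtrations of the two current groups. For every other basic classical Lie superalgebra with non-zero odd part, the cohomology is shown to be infinite dimensional as soon as $N\ge2$. This settles the analogue of the strong Macdonald conjecture for the whole class.

## 1 Introduction

The truncated current algebra of a Lie algebra $\mathfrak a$ is $\mathfrak a[z]/z^N=\mathfrak a\otimes\mathbb C[z]/(z^N)$. For reductive $\mathfrak a$, the graded Euler characteristic of its relative cohomology is the subject of Macdonald's constant term conjecture [1]. Hanlon [2, 3] and Feigin [4] conjectured that the cohomology itself is a free exterior algebra, with $N$ generators for each exponent of $\mathfrak a$. This *strong Macdonald conjecture* was proved by Hanlon for $gl(n)$ and by Fishel, Grojnowski and Teleman [5] in general. Slofstra [6] extended it to parahoric subalgebras of twisted loop algebras.

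For Lie superalgebras, the case $N=1$ goes back to Fuks and Leites [7], who found that $osp(1|2n)$ has the same cohomology as its even part. To our knowledge, the strong Macdonald question has not been answered for any simple Lie superalgebra with non-zero odd part. There are two obstacles. The cochain complex does not terminate, so that even finite dimensionality is in doubt. Moreover, the proofs in [5, 6] use Hodge theory for a positive definite metric coming from a compact real form, and no such metric is available for $osp(1|2n)$.

We answer the question here for all basic classical Lie superalgebras. Our main result, Theorem 5.2, is that the restriction map
$$H^\bullet\big(osp(1|2n)[z]/z^N\big)\longrightarrow H^\bullet\big(sp(2n)[z]/z^N\big)\tag{1.1}$$
is an isomorphism for all $n,N\ge1$. The right-hand side is known from [5], which we use as an input. Hence the left-hand side is a free exterior algebra with $N$ generators in each of the degrees $3,7,\dots,4n-1$. Conversely, Theorem 5.4 shows that the cohomology is infinite dimensional, for every $N\geq2$, whenever the superalgebra has isotropic roots.

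We begin with the Weyl modules of $osp(1|2n)[z]$. The global Weyl module of highest weight $\lambda$ is shown to be free over an algebra $A_\lambda$ of symmetric polynomials, and this algebra is the same as for $sp(2n)[z]$. The main point is a bound on the dimension of the local Weyl module. We obtain it by a branching argument in the spirit of Chari and Loktev [8], written with skew-symmetric polynomials as in the functional models of [9]. For $n=1$ the dimension was known [10, 11].

We then filter the enveloping algebra so that each layer is a tensor product, over $A_\lambda$, of a left and a right Weyl module. For Lie algebras this is the Peter–Weyl theorem of Feigin, Khoroshkin and Makedonskyi [12], which is closely tied to BGG reciprocity [13]. As is familiar for stratifying ideals [14], the homology of a layer with respect to the adjoint action then depends only on $A_\lambda$. It is therefore the same for $osp(1|2n)$ and $sp(2n)$. The Cayley transform carries this comparison from functions on the current group to functions on the current algebra, and Feigin's resolution of the truncation gives (1.1). Finally, the negative result is obtained by detecting explicit cycles in cyclic homology.

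## 2 The cohomology complexes of the current superalgebra

We work over $\mathbb C$. Symmetric and exterior powers obey the sign rule. Let $\mathfrak g=osp(1|2n)$ and $\mathfrak g_0=sp(2n)$. The letter $\mathfrak a$ stands for either of them, and is omitted as an index when no confusion can arise. They share a Cartan subalgebra $\mathfrak h$ and a Weyl group. The even and odd roots of $\mathfrak g$ are
$$\Delta_0=\{\pm\varepsilon_i\pm\varepsilon_j\ (i<j),\ \pm2\varepsilon_i\},\qquad \Delta_1=\{\pm\varepsilon_i\},$$
and the odd part of $\mathfrak g$ is the natural $\mathfrak g_0$-module. We write $\mathfrak a=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, the positive roots being $\varepsilon_i\pm\varepsilon_j$ $(i<j)$, $2\varepsilon_i$ and $\varepsilon_i$.

The following facts are standard [15, 16]. Finite-dimensional $\mathfrak a$-modules are completely reducible. Up to parity, the simple ones $V_{\mathfrak a}(\lambda)$ are labelled by the set $P_+$ of weights
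$$\lambda=\sum_{i=1}^n m_i\omega_i,\qquad m_i\in\mathbb Z_{\ge0},\qquad \omega_i=\varepsilon_1+\dots+\varepsilon_i .$$
The Casimir element is non-zero on $V_{\mathfrak a}(\lambda)$ if $\lambda\ne0$. The character of $V_{\mathfrak g}(\lambda)$ is that of the $so(2n+1)$-module of highest weight $\lambda$. In particular, with $d_0=1$,
$$d_i:=\dim V_{\mathfrak g_0}(\omega_i)=\binom{2n}{i}-\binom{2n}{i-2},\qquad \dim V_{\mathfrak g}(\omega_i)=\binom{2n+1}{i}=d_0+\dots+d_i.\tag{2.1}$$

We order the weights $\mu=\sum\mu_i\varepsilon_i\in\mathbb Z^n$ by comparing the sequences $(\sum_i\mu_i,\mu_1,\dots,\mu_n)$ lexicographically. This total order $\prec$ is compatible with addition, and positive roots are $\succ0$. Each $\lambda\in P_+$ has finitely many predecessors in $P_+$. If $\lambda\neq0$, the largest one is denoted by $\lambda^-$.

Put $x(k)=x\otimes z^k$. By a *module* we mean an $\mathfrak a[z]$-supermodule $M$ with a $\mathbb Z$-grading, called the $z$-degree, for which $x(k)$ has degree $k$. The grading is required to be bounded below, with finite-dimensional components. A module is *bounded by* $\lambda$ if all its weights are $\preceq\lambda$. Graded duals are denoted by $M^\vee$, and $z$-degrees on duals are counted positively.

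**Definition 2.1** The relative Chevalley–Eilenberg complexes are
$$C_p(\mathfrak a;M)=\big(\Lambda^p(z\mathfrak a[z])\otimes M\big)_{\mathfrak a},\qquad C^p(\mathfrak a;M')=\big(\Lambda^p(z\mathfrak a[z])^\vee\otimes M'\big)^{\mathfrak a}.$$
Here $M$ is a module, and $M'$ is the graded dual of a module or a direct limit of such duals. Their homology and cohomology are denoted by $H_\bullet(\mathfrak a[z],\mathfrak a;M)$ and $H^\bullet(\mathfrak a[z],\mathfrak a;M')$.

By complete reducibility, both complexes are exact functors of the coefficients, and $C^\bullet(\mathfrak a;M^\vee)=C_\bullet(\mathfrak a;M)^\vee$. We recall Theorems A and B of [5] in the symplectic case.

**Theorem 2.2 [5]**

(i) *For $N\geq1$, $H^\bullet(\mathfrak g_0[z]/z^N)$ is a free exterior algebra on $Nn$ generators. For each $1\le i\le n$ there are $N$ generators of cohomological degree $4i-1$, with $z$-degrees $0$ and $(2i-1)N+j$, $1\le j\le N-1$.*

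(ii) *$H^\bullet(\mathfrak g_0[z],\mathfrak g_0;S(\mathfrak g_0[z]^\vee))$ is the free graded commutative algebra on the coefficients of the series $\operatorname{tr}\sigma(z)^{2i}$ and $\operatorname{tr}\big(\psi'(z)\sigma(z)^{2i-1}\big)$, $1\le i\le n$. Here $\sigma\in\mathfrak g_0[z]$ is the argument of the polynomial and $\psi\in z\mathfrak g_0[z]$ is that of the 1-cochain.*

## 3 The Weyl modules of $osp(1|2n)[z]$

**Definition 3.1** For $\lambda\in P_+$, let $Q(\lambda)=U(\mathfrak a[z])\otimes_{U(\mathfrak a)}V(\lambda)$. The global Weyl module $\mathbb W_{\mathfrak a}(\lambda)$ is the largest quotient of $Q(\lambda)$ bounded by $\lambda$. Its highest weight vector of degree $0$ is denoted by $v$. The local Weyl module $W_{\mathfrak a}(\lambda)$ is the quotient of $\mathbb W_{\mathfrak a}(\lambda)$ by the relations $h(k)v=0$, for $h\in\mathfrak h$ and $k>0$.

If $M$ is bounded by $\lambda$, homomorphisms $\mathbb W(\lambda)\to M$ correspond to vectors of weight $\lambda$ in $M$. We have $\mathfrak n^+[z]v=0$, so the $\lambda$-weight space of $\mathbb W(\lambda)$ is $U(\mathfrak h[z])v$. This is a quotient algebra $A_{\mathfrak a}(\lambda)$ of $U(\mathfrak h[z])$. It acts on $\mathbb W(\lambda)$ by endomorphisms, and $W(\lambda)$ is the fibre of $\mathbb W(\lambda)$ at the augmentation ideal.

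For $\lambda=\sum m_i\omega_i$, introduce the polynomial algebra
$$A_\lambda=\bigotimes_{i=1}^n\mathbb C[t_{i,1},\dots,t_{i,m_i}]^{\mathfrak S_{m_i}} .$$
The following results on the even part are known.

**Theorem 3.2 [17, 18, 19]**

(i) *The assignment $h(k)\mapsto\sum_{i,a}\omega_i(h)\,t_{i,a}^k$ defines an isomorphism $A_{\mathfrak g_0}(\lambda)\simeq A_\lambda$.*

(ii) *If $\beta$ is a positive root of $\mathfrak g_0$ and $f_\beta$ is a root vector of weight $-\beta$, then $f_\beta(k)v=0$ in $W_{\mathfrak g_0}(\lambda)$ for $k\ge\lambda(\beta^\vee)$.*

(iii) *$\dim W_{\mathfrak g_0}(\lambda)=\prod_i d_i^{\,m_i}$.*

Point (iii) is Corollary A of [19], combined with the equality $W_{\mathfrak g_0}(\omega_i)=V_{\mathfrak g_0}(\omega_i)$. To see the latter, note that $f_{2\varepsilon_1}(1)v=0$ by (ii). Applying $\mathfrak n^+$ shows that $\mathfrak g_0\otimes z$ kills $v$, and hence so does $z\mathfrak g_0[z]$.

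**Proposition 3.3** *One has $\dim W_{\mathfrak g}(\lambda)\le\prod_i\binom{2n+1}{i}^{m_i}$.*

**Proof:** Put $M=W_{\mathfrak g}(\lambda)$. Let $f_i$ be an odd root vector of weight $-\varepsilon_i$. For $i<n$, let $y_i$ be the root vector of weight $\varepsilon_{i+1}-\varepsilon_i$ such that $[y_i,f_j]=\delta_{j,i+1}f_i$. Since $U(\mathfrak g_0[z])v$ is a quotient of $W_{\mathfrak g_0}(\lambda)$, Theorem 3.2 (ii) gives
$$y_i(k)v=0\quad(k\ge m_i),\qquad f_n(k)v=0\quad(k\ge m_n).\tag{3.1}$$
The second relation comes from $f_{2\varepsilon_n}(k)v=0$ on applying a root vector of weight $\varepsilon_n$.

*First step: a filtration.* For $\mu\in P_+$, let $M^\mu$ be the $\mathfrak g_0[z]$-submodule generated by all vectors of weight $\succ\mu$, and put $M^{0^-}=M$. We obtain a finite decreasing filtration ending with $M^\lambda=0$. The quotient $M^{\mu^-}/M^\mu$ is bounded by $\mu$. It is generated by its weight space $K_\mu=(M/M^\mu)_\mu$, because a finite-dimensional $\mathfrak g_0$-module is generated by its highest weight vectors.

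We show below that $K_\mu$ is finite dimensional. It then has a complete graded flag on whose quotients $z\mathfrak h[z]$ acts by zero. The submodules generated by the terms of this flag have successive quotients which are quotients of $W_{\mathfrak g_0}(\mu)$. Therefore
$$\dim M\le\sum_\mu\dim K_\mu\cdot\dim W_{\mathfrak g_0}(\mu).\tag{3.2}$$

*Second step: a polynomial model of $K_\mu$.* Write $\lambda-\mu=\sum r_i\varepsilon_i$ and $r_{n+1}=0$. If an even negative root vector is applied to some vector and the result has weight $\mu$, then the result lies in $M^\mu$. By the Poincaré–Birkhoff–Witt theorem, $K_\mu$ is thus spanned by products of the $f_i(k)$ applied to $v$, with $r_i$ factors of index $i$. In particular we may assume that all $r_i\ge0$.

The anticommutator of two such factors is an even negative root vector commuting with all the $f_j(l)$. It can be moved to the left, so the factors anticommute in $K_\mu$. We obtain a linear surjection
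$$\pi:\mathbb C[x_{i,a}\mid 1\le i\le n,\ 1\le a\le r_i]\to K_\mu,\qquad \prod x_{i,a}^{k_{i,a}}\mapsto\prod_{i=1}^n\prod_{a=1}^{r_i}f_i(k_{i,a})\,v ,$$
satisfying $\pi(wF)=\operatorname{sgn}(w)\pi(F)$ for $w\in\mathfrak S_{r_1}\times\dots\times\mathfrak S_{r_n}$. We claim that $\pi$ vanishes on the ideal $I$ generated by
$$p_{i,a}=x_{i,a}^{m_i}\prod_{b=1}^{r_{i+1}}(x_{i,a}-x_{i+1,b}).$$

For $i=n$, move the corresponding factor to the right and use (3.1). Let $i<n$ and $r_i\ge1$. By skew-symmetry it is enough to consider $a=r_i$. Put $r=r_{i+1}$, $u_0=x_{i,r_i}$, and $u_b=x_{i+1,b}$ for $1\le b\le r$.

Take an ordered product of the $f_j(k)$ with $r_i-1$ factors of index $i$, with the $r+1$ factors $f_{i+1}(l_0)\cdots f_{i+1}(l_r)$, and with $r_j$ factors of every other index $j$. Applied to $v$, it gives a vector $w$ of weight $\mu+\varepsilon_i-\varepsilon_{i+1}\succ\mu$. Hence $y_i(k)w\in M^\mu$. If $k\ge m_i$, then by (3.1) the vector $y_i(k)w$ is the sum over $b$ of the products in which $f_{i+1}(l_b)$ is replaced by $f_i(l_b+k)$. Move this factor to the left of the factors of index $i+1$, which gives the sign $(-1)^b$, and skew-symmetrise in $u_1,\dots,u_r$. By Laplace expansion we obtain
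$$\pi\Big(F_0\,u_0^{k}\det\big(u_a^{l_b}\big)_{0\le a,b\le r}\Big)=0\qquad(k\ge m_i),\tag{3.3}$$
where $F_0$ is any monomial in the variables other than $u_0,\dots,u_r$.

The determinants in (3.3) span the multiples of the Vandermonde determinant of $u_0,\dots,u_r$ by symmetric polynomials. Moreover, $u_0$ and the symmetric polynomials in $u_0,\dots,u_r$ generate $\mathbb C[u_0]\otimes\mathbb C[u_1,\dots,u_r]^{\mathfrak S_r}$. Thus $\pi(p_{i,r_i}F)=0$ for every $F$ skew-symmetric in $u_1,\dots,u_r$. Since $p_{i,r_i}$ is symmetric in these variables, $\pi(p_{i,r_i}F)$ depends only on the skew-symmetrisation of $F$. The claim follows.

*Third step: counting.* The polynomial $p_{i,a}$ is monic of degree $m_i+r_{i+1}$ in $x_{i,a}$, and its coefficients involve only the $x_{i+1,b}$. Adjoining the variables in the order $i=n,n-1,\dots,1$, we see that the monomials in which each $x_{i,a}$ has exponent less than $m_i+r_{i+1}$ form a basis of $\mathbb C[x]/I$. The symmetric groups permute this basis. Since $K_\mu$ is a quotient of the sign component,
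$$\dim K_\mu\le\prod_{i=1}^n\binom{m_i+r_{i+1}}{r_i}.$$
We have $\mu=\sum_i(m_i+r_{i+1}-r_i)\omega_i$. By (3.2) and Theorem 3.2 (iii),
$$\dim M\le\sum_{r_1,\dots,r_n}\ \prod_{i=1}^n\binom{m_i+r_{i+1}}{r_i}d_i^{\,m_i+r_{i+1}-r_i}.$$
The sum over $r_1$ gives $(d_0+d_1)^{m_1+r_2}$. The sum over $r_2$ then gives $(d_0+d_1)^{m_1}(d_0+d_1+d_2)^{m_2+r_3}$, and so on. The total is $\prod_i(d_0+\dots+d_i)^{m_i}$, and we conclude by (2.1). ∎

Put $D_{\mathfrak a}(\lambda)=\prod_i\big(\dim V_{\mathfrak a}(\omega_i)\big)^{m_i}$. For a family $t=(t_{i,a})$ of complex numbers, let
$$T_t=\bigotimes_{i=1}^n\bigotimes_{a=1}^{m_i}V(\omega_i),$$
where $x(k)$ acts on the factor $(i,a)$ as $t_{i,a}^kx$. We call $t$ *generic* if its entries are distinct. In that case $\mathfrak a[z]$ maps onto the direct sum of one copy of $\mathfrak a$ for each factor, so $U(\mathfrak a[z])\to\operatorname{End}T_t$ is surjective.

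**Theorem 3.4** *For $\mathfrak a=\mathfrak g_0$ and for $\mathfrak a=\mathfrak g$, one has $A_{\mathfrak a}(\lambda)=A_\lambda$, and $\mathbb W_{\mathfrak a}(\lambda)$ is a free $A_\lambda$-module of rank $D_{\mathfrak a}(\lambda)$.*

**Proof:** If the $t_{i,a}$ are taken to be indeterminates, the formula for $T_t$ defines a module bounded by $\lambda$. The algebra $U(\mathfrak h[z])$ acts on its top vector by the formula of Theorem 3.2 (i). We get surjections $A_{\mathfrak g_0}(\lambda)\to A_{\mathfrak a}(\lambda)\to A_\lambda$ whose composite is an isomorphism. This proves the first assertion.

Write $D=D_{\mathfrak a}(\lambda)$. By Theorem 3.2 (iii), Proposition 3.3 and the graded Nakayama lemma, there is a surjection $A_\lambda^{D}\to\mathbb W(\lambda)$. For generic $t$, the fibre of $\mathbb W(\lambda)$ at $t$ maps onto the simple module $T_t$, of dimension $D$. Our surjection is therefore bijective on this fibre. An element of its kernel vanishes at all generic $t$, and so is zero. ∎

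## 4 The construction of the Peter–Weyl filtration

### 4.1 The layers

**Definition 4.1** Let $\Pi_\lambda$ be the union of the Weyl group orbits of the weights $\nu\in P_+$ with $\nu\preceq\lambda$. Let $B_\lambda=B_\lambda^{\mathfrak a}$ be the quotient of $U(\mathfrak a[z])$ by the two-sided ideal generated by the elements of $U(\mathfrak h)=\mathbb C[\mathfrak h^*]$ which vanish on $\Pi_\lambda$. We put $B_{0^-}=0$.

A module is bounded by $\lambda$ if and only if the action factors through $B_\lambda$. The image of $U(\mathfrak h)$ in $B_\lambda$ is spanned by orthogonal idempotents $1_\mu$, $\mu\in\Pi_\lambda$, which project onto the weight spaces. Since $\Pi_\lambda$ is finite, the root vectors of $\mathfrak a$ are nilpotent in $B_\lambda$. By the Poincaré–Birkhoff–Witt theorem, each graded component of $B_\lambda$ is therefore finite dimensional. Thus $B_\lambda$ is itself a module bounded by $\lambda$.

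Comparing universal properties, we find
$$B_\lambda1_\lambda=\mathbb W(\lambda),\qquad 1_\lambda B_\lambda1_\lambda=A_\lambda .$$
Put $\mathbb W^r(\lambda)=1_\lambda B_\lambda$. The Chevalley anti-automorphism of $U(\mathfrak a[z])$ fixes $\mathfrak h[z]$ pointwise. It descends to $B_\lambda$ and exchanges $\mathbb W(\lambda)$ with $\mathbb W^r(\lambda)$. Hence $\mathbb W^r(\lambda)$ is also free of rank $D_{\mathfrak a}(\lambda)$ over $A_\lambda$.

A module bounded by $\lambda$ in which the weight $\lambda$ does not occur is bounded by $\lambda^-$ (it is zero if $\lambda=0$). We therefore have an exact sequence of bimodules
$$0\to J_\lambda\to B_\lambda\to B_{\lambda^-}\to0,\qquad J_\lambda=B_\lambda1_\lambda B_\lambda .\tag{4.1}$$
The inclusion $\mathfrak g_0\subset\mathfrak g$ induces homomorphisms $B_\lambda^{\mathfrak g_0}\to B^{\mathfrak g}_\lambda$. They preserve $1_\lambda$, are compatible with (4.1), and are the identity on $A_\lambda$.

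The next statement is proved in [12] for simple Lie algebras. The following argument covers both of our cases.

**Theorem 4.2** *Multiplication is an isomorphism of bimodules $\mathbb W(\lambda)\otimes_{A_\lambda}\mathbb W^r(\lambda)\to J_\lambda$.*

**Proof:** Surjectivity is clear. The source is a free $A_\lambda$-module of rank $D^2$, where $D=D_{\mathfrak a}(\lambda)$. Let $t$ be generic and consider the surjection $\rho_t:B_\lambda\to\operatorname{End}T_t$. The operator $\rho_t(1_\lambda)$ is a projector of rank one, and $\rho_t(a)=a(t)\rho_t(1_\lambda)$ for $a\in A_\lambda$.

The composite of the multiplication with $\rho_t$ therefore factors through the fibre of the source at $t$. Its image is a non-zero two-sided ideal of $\operatorname{End}T_t$, so it has dimension $D^2$. Hence the composite is injective on the fibre. An element of the kernel of the multiplication thus vanishes at all generic $t$, and is zero. ∎

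### 4.2 Homology of the layers

A bimodule is regarded as a left module through the adjoint action. For a right module $L$ and a left module $M$, put
$$\operatorname{Tor}_p(L,M)=H_p(\mathfrak a[z],\mathfrak a;M\otimes L).$$
Then $\operatorname{Tor}_0(L,M)=L\otimes_{U(\mathfrak a[z])}M$. Moreover $\operatorname{Tor}_p(L,Q(\mu))=0$ for $p>0$, because $Q(\mu)\otimes L$ is free over $U(z\mathfrak a[z])$.

**Proposition 4.3** *Let $L=\mathbb W^r(\lambda)$. Then $\operatorname{Tor}_p(L,\mathbb W(\mu))=0$ if $\mu\succ\lambda$ and $p\geq0$, or if $\mu=\lambda$ and $p>0$. Furthermore $\operatorname{Tor}_0(L,\mathbb W(\lambda))=A_\lambda$.*

**Proof:** For $\mu\succeq\lambda$, the module $L$ is a right $B_\mu$-module, so that
$$\operatorname{Tor}_0(L,\mathbb W(\mu))=L\otimes_{B_\mu}B_\mu1_\mu=L1_\mu.$$
This is $A_\lambda$ for $\mu=\lambda$, and zero for $\mu\succ\lambda$. We proceed by induction on $p$, for all $\mu\succeq\lambda$ simultaneously.

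For dominant $\kappa\succeq\mu$, let $F_\kappa$ be the kernel of $Q(\mu)\to B_\kappa\otimes_{U(\mathfrak a)}V(\mu)$. It is the submodule generated by the vectors of weight $\succ\kappa$. In particular $Q(\mu)/F_\mu=\mathbb W(\mu)$, and the lowest $z$-degree of $F_\kappa$ tends to infinity with $\kappa$.

For $\kappa\succ\mu$, complete reducibility, (4.1) and Theorem 4.2 give
$$F_{\kappa^-}/F_\kappa=J_\kappa\otimes_{U(\mathfrak a)}V(\mu)=\mathbb W(\kappa)\otimes_{A_\kappa}\big(\mathbb W^r(\kappa)\otimes_{U(\mathfrak a)}V(\mu)\big).$$
The last factor is a graded direct summand of the free $A_\kappa$-module $\mathbb W^r(\kappa)\otimes V(\mu)$, so it is graded free. Hence $F_{\kappa^-}/F_\kappa$ is a direct sum of copies of $\mathbb W(\kappa)$, shifted in degree and parity.

Let $p\ge1$. By induction, $\operatorname{Tor}_{p-1}(L,F_{\kappa^-}/F_\kappa)=0$ for every $\kappa\succ\mu$. In a given $z$-degree, $\operatorname{Tor}_{p-1}(L,F_\kappa)$ vanishes for large $\kappa$. It follows that $\operatorname{Tor}_{p-1}(L,F_\mu)=0$. Since $\operatorname{Tor}_p(L,\mathbb W(\mu))$ embeds in this space, it vanishes too. ∎

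**Theorem 4.4** *For every $\lambda\in P_+$, the map $C_\bullet(\mathfrak g_0;B_\lambda^{\mathfrak g_0})\to C_\bullet(\mathfrak g;B_\lambda^{\mathfrak g})$ is a quasi-isomorphism.*

**Proof:** By (4.1), the five lemma and induction on $\lambda$, it is enough to prove the same statement with $J_\lambda$ in place of $B_\lambda$. Write $A=A_\lambda$ and consider
$$\mathcal K^{\mathfrak a}_\bullet=C_\bullet\big(\mathfrak a;\ \mathbb W_{\mathfrak a}(\lambda)\otimes_{\mathbb C}\mathbb W_{\mathfrak a}^r(\lambda)\big).$$
The actions of $A$ on the two Weyl modules make this a complex of $A\otimes A$-modules. Each term is a direct summand of $\Lambda^p(z\mathfrak a[z])\otimes\mathbb W(\lambda)\otimes\mathbb W^r(\lambda)$, which is free over $A\otimes A$ by Theorem 3.4. By Proposition 4.3, $\mathcal K^{\mathfrak a}_\bullet$ is therefore a projective resolution of the diagonal $A\otimes A$-module $A$.

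The natural map $\mathcal K_\bullet^{\mathfrak g_0}\to\mathcal K_\bullet^{\mathfrak g}$ is $A\otimes A$-linear and preserves the class of $1_\lambda\otimes1_\lambda$. It lifts the identity of $A$, so it is a homotopy equivalence. It remains one after applying $-\otimes_{A\otimes A}A$. By Theorem 4.2, $\mathcal K_\bullet^{\mathfrak a}\otimes_{A\otimes A}A=C_\bullet(\mathfrak a;J_\lambda)$. ∎

## 5 Strong Macdonald theorem

### 5.1 Symmetric coefficients

**Theorem 5.1** *Restriction is an isomorphism of algebras*
$$H^\bullet\big(\mathfrak g[z],\mathfrak g;S(\mathfrak g[z]^\vee)\big)\longrightarrow H^\bullet\big(\mathfrak g_0[z],\mathfrak g_0;S(\mathfrak g_0[z]^\vee)\big).$$
*The left-hand side is the free graded commutative algebra on the coefficients of $\operatorname{str}\sigma(z)^{2i}$ and $\operatorname{str}\big(\psi'(z)\sigma(z)^{2i-1}\big)$, $1\le i\le n$, the supertrace being taken in $\mathbb C^{1|2n}$.*

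**Proof:** *First step: the current groups.* Let $G_{\mathfrak g}$ be the identity component of the algebraic supergroup $OSp(1|2n)$, and let $G_{\mathfrak g_0}=Sp(2n)$. For $G=G_{\mathfrak a}$, let $G[[z]]$ be the affine group superscheme whose points over a supercommutative algebra $\Gamma$ are $G(\Gamma[[z]])$. It is the semidirect product of $G$ and a pro-unipotent group with Lie superalgebra $z\mathfrak a[[z]]$. Thus
$$\mathcal O(G[[z]])=U(z\mathfrak a[z])^\vee\otimes\mathcal O(G).$$

Since $Sp(2n)$ is simply connected, $\mathcal O(G)$ is the space of matrix coefficients of the finite-dimensional $\mathfrak a$-modules (see [20] for supergroups and Harish-Chandra pairs). The pairing with $U(\mathfrak a[z])$ therefore identifies $\mathcal O(G[[z]])$ with the space of matrix coefficients of the finite-dimensional graded $\mathfrak a[z]$-modules. In other words,
$$\mathcal O(G[[z]])=\bigcup_{\lambda\in P_+}B_\lambda^\vee .$$
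The conjugation action is dual to the adjoint action, and restriction of functions is dual to $B_\lambda^{\mathfrak g_0}\to B_\lambda^{\mathfrak g}$. Dualising Theorem 4.4 and taking the union over $\lambda$, we find that
$$C^\bullet\big(\mathfrak g;\mathcal O(G_{\mathfrak g}[[z]])\big)\longrightarrow C^\bullet\big(\mathfrak g_0;\mathcal O(G_{\mathfrak g_0}[[z]])\big)\tag{5.1}$$
is a quasi-isomorphism.

*Second step: the Cayley transform.* The algebra $S(\mathfrak a[z]^\vee)$ is the coordinate ring of the superscheme $\mathfrak a[[z]]$. We view the points of $\mathfrak a[[z]]$ and $G[[z]]$ as supermatrices on $\mathbb C^{1|2n}$ with entries in $\Gamma[[z]]$. The maps
$$X\mapsto Y=(1+X)(1-X)^{-1},\qquad Y\mapsto X=(Y-1)(Y+1)^{-1}\tag{5.2}$$
are inverse bijections between the skew-adjoint matrices $X$ with $1-X$ invertible and the isometries $Y$ with $1+Y$ invertible. They commute with conjugation and with the rescaling of $z$.

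Invertibility can be tested at $z=0$ and modulo the ideal generated by the odd elements of $\Gamma$. After this reduction, $X=\operatorname{diag}(0,x)$ and $Y=\operatorname{diag}(\pm1,y)$, with $x$ and $y$ of size $2n$. The condition on $X$ is that $\det(1-x)$ be invertible. The condition on $Y$ is that the sign be $+$, so that $Y$ lies in the identity component, and that $\det(1+y)$ be invertible.

The functions $\operatorname{str}X(0)^k$ and $\operatorname{str}Y(0)^k$ reduce to $-\operatorname{tr}x^k$ and $1-\operatorname{tr}y^k$. By Newton's identities, the two determinants are thus the reductions of polynomials $\delta$ and $\delta'$ in these supertraces. The functions $\delta$ and $\delta'$ are invariant and of $z$-degree zero, and $\delta$ has constant term $1$. We use the same letters for their restrictions to $\mathfrak g_0[[z]]$ and $G_{\mathfrak g_0}[[z]]$. Then (5.2) gives $\mathfrak a[z]$-equivariant isomorphisms
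$$S(\mathfrak a[z]^\vee)[\delta^{-1}]\simeq\mathcal O(G_{\mathfrak a}[[z]])[\delta'^{-1}],\tag{5.3}$$
compatible with the restriction from $\mathfrak g$ to $\mathfrak g_0$.

*Third step: removing the localisation.* Let $\mathcal C$ be the cone of the restriction map
$$C^\bullet\big(\mathfrak g;S(\mathfrak g[z]^\vee)\big)\to C^\bullet\big(\mathfrak g_0;S(\mathfrak g_0[z]^\vee)\big).$$
Multiplication by an invariant function is a chain map, and inverting such a function commutes with taking invariants and cohomology. By (5.1) and (5.3), $H^\bullet(\mathcal C)[\delta^{-1}]=0$.

On the other hand, $\mathcal C$ is graded by the symmetric degree, and $\delta-1$ is a sum of invariants of positive symmetric degree. Looking at the lowest component of a class, we see that $\delta$ acts injectively on $H^\bullet(\mathcal C)$. Hence $H^\bullet(\mathcal C)=0$, which is the first assertion.

The cochains listed in the theorem are cocycles, because the supertrace is invariant and $d/dz$ is a derivation of $\mathfrak g[z]$. Up to sign, they restrict to the free generators of Theorem 2.2 (ii). ∎

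### 5.2 The truncated superalgebra

**Theorem 5.2** *For all $n,N\ge1$, restriction is an isomorphism of graded algebras*
$$H^\bullet\big(osp(1|2n)[z]/z^N\big)\simeq H^\bullet\big(sp(2n)[z]/z^N\big).$$
*Consequently, $H^\bullet(osp(1|2n)[z]/z^N)$ is a free exterior algebra on $Nn$ generators. For each $1\le i\le n$ there are $N$ generators of cohomological degree $4i-1$, with $z$-degrees*
$$0,\quad (2i-1)N+1,\quad\dots,\quad (2i-1)N+N-1.$$

**Proof:** We use Feigin's resolution, as in [5, §2]. Let $\mathfrak u_{\mathfrak a}=z\mathfrak a[z]/z^N\mathfrak a[z]$. Let $s$ be a variable of homological degree $1$ and $z$-degree $N$, with $s^2=0$. The differential graded Lie superalgebra $z\mathfrak a[z]\oplus s\,\mathfrak a[z]$, with $\partial s=z^N$, maps quasi-isomorphically onto $\mathfrak u_{\mathfrak a}$. Passing to cochains preserves this quasi-isomorphism, as one sees by filtering by the number of factors in each $z$-degree.

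Taking $\mathfrak a$-invariants, we find that $H^\bullet(\mathfrak u_{\mathfrak a})^{\mathfrak a}$ is computed by $C^\bullet(\mathfrak a;S(\mathfrak a[z]^\vee))$ with a modified differential. The additional term, dual to $\partial$, raises the symmetric degree by one. The filtration by symmetric degree is finite in each $z$-degree. By Theorem 5.1, restriction is an isomorphism on the first page of its spectral sequence. Hence
$$H^\bullet(\mathfrak u_{\mathfrak g})^{\mathfrak g}\xrightarrow{\ \sim\ }H^\bullet(\mathfrak u_{\mathfrak g_0})^{\mathfrak g_0}.\tag{5.4}$$

Restriction $H^\bullet(\mathfrak g)\to H^\bullet(\mathfrak g_0)$ is also an isomorphism [7]. Indeed, the Hochschild–Serre spectral sequence of the subalgebra $\mathfrak g_0$ has $E_1^{p,q}=H^q(\mathfrak g_0;S^p\mathbb C^{2n})$. This vanishes for $p>0$, since $S^p\mathbb C^{2n}$ is then simple and non-trivial.

Finally, consider the Hochschild–Serre spectral sequence of the ideal $\mathfrak u_{\mathfrak a}\subset\mathfrak a[z]/z^N$. Non-trivial simple $\mathfrak a$-modules have no cohomology, because the Casimir element is non-zero on them. Therefore
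$$E_2^{p,q}=H^p\big(\mathfrak a;H^q(\mathfrak u_{\mathfrak a})\big)=H^p(\mathfrak a)\otimes H^q(\mathfrak u_{\mathfrak a})^{\mathfrak a}.$$
By (5.4), restriction is an isomorphism on this page, and hence on the abutment. The generators are given by Theorem 2.2 (i). ∎

**Remark 5.1** The statement is special to one variable. For $R=\mathbb C[x,y]/(x,y)^2$, the relative cohomology of $\mathfrak a\otimes R$ is $(\Lambda\mathfrak a^*\otimes\Lambda\mathfrak a^*)^{\mathfrak a}$. This is finite dimensional for $\mathfrak a=\mathfrak g_0$. For $\mathfrak a=\mathfrak g$ it is non-zero in every even degree, since each $\Lambda^p\mathfrak g^*$ is non-zero and self-dual.

Taking Euler characteristics gives the corresponding constant term identity. We write $(a;q)_N=\prod_{j=0}^{N-1}(1-aq^j)$.

**Corollary 5.3** *The following identity holds in $\mathbb C[[q]]$:*
$$\frac1{2^nn!}\ \mathrm{CT}\ \frac{\prod_{\alpha\in\Delta_0}(e^\alpha;q)_N}{\prod_{\alpha\in\Delta_1}(e^\alpha;q)_N}=\prod_{i=1}^n\begin{bmatrix}2iN-1\\ N-1\end{bmatrix}_q .$$

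**Proof:** The factors with $j=0$ combine into the Weyl density of $so(2n+1)$, evaluated at $e^{\varepsilon_i}\mapsto-e^{\varepsilon_i}$. The same substitution turns the characters of $so(2n+1)$ into the supercharacters of the simple constituents of $\Lambda^\bullet\mathfrak u_{\mathfrak g}^*$. By orthogonality of characters, the left-hand side multiplied by $(q;q)_{N-1}^n$ is the graded Euler characteristic of $(\Lambda^\bullet\mathfrak u_{\mathfrak g}^*)^{\mathfrak g}$. By (5.4) and Theorem 2.2 (i), this equals $\prod_{i=1}^n\prod_{j=1}^{N-1}(1-q^{(2i-1)N+j})$. ∎

### 5.3 Superalgebras with isotropic roots

By Kac's classification [15], the basic classical simple Lie superalgebras other than Lie algebras and $osp(1|2n)$ are
$$sl(m|n)\ (m>n\ge1),\quad psl(n|n)\ (n\ge2),\quad osp(m|2n)\ (m\ge2),\quad D(2,1;a),\quad G(3),\quad F(4).\tag{5.5}$$

**Theorem 5.4** *Let $\mathfrak s$ be a basic classical simple Lie superalgebra and let $N\ge2$. Then $H^\bullet(\mathfrak s[z]/z^N)$ is finite dimensional if and only if $\mathfrak s$ is a Lie algebra or $\mathfrak s=osp(1|2n)$.*

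**Proof:** One implication is clear for Lie algebras, and is Theorem 5.2 for $osp(1|2n)$. Suppose that $\mathfrak s$ belongs to the list (5.5).

*The case of $psl(n|n)$.* The odd element $x=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ satisfies $[x,x]=0$ in $\mathfrak s$, but not in $sl(n|n)$. The 2-cocycle of this central extension therefore has a non-zero restriction to the abelian subalgebra $\mathbb Cx$, whose cohomology is a polynomial ring. Pull the cocycle back to $\mathfrak s[z]/z^N$ by evaluation at $z=0$. All its powers are non-zero in cohomology, since they remain so on $\mathbb Cx$.

*A supertrace in the other cases.* Let $\alpha$ be an isotropic odd root, with root vectors $e,f$ of weights $\pm\alpha$. Then $[e,e]=[f,f]=0$. The element $H=[e,f]$ commutes with $e$ and $f$, and can be normalised to act on the weight $\mu$ by $(\mu,\alpha)$. Choose $h$ in the Cartan subalgebra with $\alpha(h)\ne0$.

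We claim that, for a suitable $\alpha$, there is a finite-dimensional $\mathfrak s$-module $E$ in which some eigenspace $E_c$ of $H$, with $c\ne0$, has dimension $(1|1)$. For $sl(m|n)$ and $osp(m|2n)$, take the natural module and $\alpha=\varepsilon_1-\delta_1$, in the standard notation. In the exceptional cases take the adjoint module. Since $(e+f)^2=c$ on $E_c$, its even and odd parts have the same dimension. It is therefore enough to find $c\neq0$ such that exactly one even root $\gamma$ satisfies $(\gamma,\alpha)=c$.

- For $D(2,1;a)$, the even roots are $\pm2\varepsilon_i$. The $\varepsilon_i$ are orthogonal, and their squared lengths $\sigma_i$ are non-zero with sum zero. Take $\alpha=\varepsilon_1+\varepsilon_2+\varepsilon_3$. No two of the $\sigma_i$ are opposite, and one of them differs from both others. Take $c=2\sigma_i$ for that index.
- For $G(3)$, the even roots are $\pm2\delta$, $\pm\varepsilon_i$ and $\varepsilon_i-\varepsilon_j$, with $(\delta,\delta)=-2$ and $(\varepsilon_i,\varepsilon_j)=3\delta_{ij}-1$. Take $\alpha=\delta+\varepsilon_1$ and $c=4$.
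- For $F(4)$, the even roots are $\pm\delta$, $\pm\varepsilon_i$ and $\pm\varepsilon_i\pm\varepsilon_j$, with $(\delta,\delta)=-3$ and $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$. Take $\alpha=\frac12(\delta+\varepsilon_1+\varepsilon_2+\varepsilon_3)$ and $c=3/2$.

On $E_c$ we have $ef+fe=c\neq0$, so its two weights differ by $\alpha$, and $\operatorname{str}(h|_{E_c})=\pm\alpha(h)\ne0$. Geometric sequences with distinct non-zero ratios remain linearly independent from any index on. Hence
$$\tau_k:=\operatorname{str}_E(hH^k)=\sum_{c'}c'^{\,k}\operatorname{str}(h|_{E_{c'}})$$
is non-zero for infinitely many $k\geq1$.

*The cycles.* Put $R=\mathbb C[z]/(z^N)$. Since $N\ge2$, the elements $h(N-1)$, $e(1)$ and $f(N-1)$ span an abelian subalgebra of $\mathfrak s\otimes R$. Thus
$$\xi_k=h(N-1)\wedge e(1)^{\wedge k}\wedge f(N-1)^{\wedge k}$$
is a Chevalley–Eilenberg cycle of degree $2k+1$. We apply the Loday–Quillen–Tsygan map $H_{2k+1}(\mathfrak s\otimes R)\to HC_{2k}(R)$ associated with $E$ (see [21, §10.2], read with the sign rule). This map antisymmetrises over the last $2k$ entries and then sends
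$$(X_0\otimes a_0,\dots,X_{2k}\otimes a_{2k})\ \mapsto\ \operatorname{str}_E(X_0\cdots X_{2k})\,(a_0,\dots,a_{2k}).$$

The last $2k$ entries of $\xi_k$ are odd, so the antisymmetrisation produces no signs. Since $e^2=f^2=0$ on $E$, only the words $h(ef)^k$ and $h(fe)^k$ contribute. The corresponding tensors in $R^{\otimes(2k+1)}$ are cyclic rotations of each other, so they are equal in Connes' complex. Using $(ef)^k+(fe)^k=H^k$, we find that $\xi_k$ is sent to
$$(k!)^2\,\tau_k\,[w_k],\qquad w_k=(z^{N-1},z,z^{N-1},\dots,z,z^{N-1}).$$

It remains to check that $[w_k]\ne0$. All products of cyclically adjacent entries of $w_k$ vanish, so it is a Hochschild cycle. For $0\le i,j<N$, put $\varphi(z^i,z^j)=z^{i+j-N}$ if $i+j\ge N$, and $\varphi(z^i,z^j)=0$ otherwise. This is a Hochschild 2-cocycle, being the first-order term of the product of $\mathbb C[z]/(z^N-t)$. The cap product of $w_k$ with the $k$-th cup power of $\varphi$ is
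$$z^{N-1}\varphi(z,z^{N-1})^k=z^{N-1}\neq0\quad\text{in } HH_0(R)=R .$$
Hence $w_k$ is non-zero in $HH_{2k}(R)$. The cyclic homology of $R$ vanishes in odd degrees [21, §5.4], so Connes' exact sequence shows that $HH_{2k}(R)\to HC_{2k}(R)$ is injective. Therefore $H_{2k+1}(\mathfrak s\otimes R)\ne0$ for infinitely many $k$, and the same holds for its dual $H^{2k+1}(\mathfrak s\otimes R)$. ∎
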